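\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Orders of harmonic maps into buildings]{On the Orders of Harmonic Maps into Euclidean Buildings in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the orders of harmonic maps from three-dimensional domains to Euclidean buildings of type $W$ form a discrete set, and we give an explicit, asymptotically sharp order gap. For surface domains we determine the orders exactly when $W$ has no factor $H_3$ or $H_4$. We also show that discreteness cannot hold uniformly in the dimension of the domain, even for trees. The main step is to show that the spectrum of a degenerating branched cover of the sphere is definable in an o-minimal structure.
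\end{abstract}

\maketitle

\section{Introduction}

This note studies the set of values taken by the order of a harmonic map into a Euclidean building. Our main result is that this set is discrete when the domain has dimension three.

Gromov and Schoen \cite{GS} showed that $1$ is an isolated value of the order for locally finite targets. Sun \cite{Sun} extended this to $\R$-trees, and Breiner, Dees and Mese \cite{BDM} to all Euclidean buildings. The closest earlier work to ours is that of Breiner and Dees \cite{BD}. They prove that for a surface domain and a building of type $W$, the order is a fraction whose denominator divides $|W|$, and they raise the problem of domains of higher dimension.

In higher dimensions most of what is known concerns trees, where the order is the frequency of the optimal partition problem; see the survey \cite{OV}. Soave and Terracini \cite{ST} proved that no order lies strictly between $1$ and $3/2$. The list of orders is already longer in $\R^3$ than in $\R^2$, since the tetrahedral cone has order strictly between $3/2$ and $2$ \cite{DSS}. Homogeneous maps from $\R^3$ to trees are closely related to the critical $\Z/2$ eigensections of Taubes and Wu \cite{TW}, for which existence and rigidity results are proved in \cite{CH,HHS}. To our knowledge, discreteness in dimension three was not known even for trees.

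Let $W$ be a nontrivial finite reflection group acting on $V=\R^N$. Let $d_1,\dots,d_N$ be the degrees of its basic invariants and let $h=\max d_i$. For irreducible $W$, this is the Coxeter number. Write $\Lambda_n(W)$ for the set of all values $\Ord^u(x)$, where $u$ is a nonconstant harmonic map from a connected $n$-dimensional Riemannian domain to a Euclidean building of type $W$, not necessarily locally finite.

\begin{theorem}\label{thm:main}
The sets $\Lambda_n(W)$ have the following properties.
\begin{enumerate}
\item We have
\[
\Lambda_2(W)\subseteq\{\alpha\ge1:\ d_i\alpha\in\Z\text{ for some }i\},
\]
with equality if $W$ has no factor of type $H_3$ or $H_4$.
\item The set $\Lambda_3(W)\cap[1,A]$ is finite for every $A$. Every $\alpha\in\Lambda_3(W)$ other than $1$ satisfies $\alpha\ge\sqrt{1+2/h}$.
\item There are $\alpha_m\in\Lambda_{3m}(W)$, $m\ge2$, with $\alpha_m<3$ and $\alpha_m\to3$. In particular, $\bigcup_n\Lambda_n(W)$ is not discrete.
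\end{enumerate}
\end{theorem}

Since $|W|=d_1\cdots d_N$, part (1) contains the theorem of \cite{BD}. For $E_8$, it replaces the denominator $696729600$ by one of $14,18,20,24,30$. When equality holds in (1), we have $1+1/h\in\Lambda_2(W)\subseteq\Lambda_3(W)$, so the gap in (2) is within $1/(2h^2)$ of the optimal one. Part (3) shows that no discrete set depending only on $W$ contains the orders in all dimensions. We do not decide whether $\Lambda_n(W)$ is discrete for a fixed $n\ge4$.

The paper is organized as follows.
\begin{enumerate}
\item Section \ref{sec:prelim} collects background and reduces the problem to multivalued eigenfunctions on a sphere.
\item Section \ref{sec:surf} treats surfaces.
\item In section \ref{sec:branch} we show that, in dimension three, the eigenfunction lives on a branched cover of $\Sp^2$ with a controlled number of branch points. This also gives the gap.
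\item Section \ref{sec:finite} proves discreteness. The difficulty is that branch points may collide.
\item Section \ref{sec:high} constructs the accumulating orders, and section \ref{sec:rem} contains some remarks and a question.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Reflection groups}
Let $\Phi$ be the root system of $W$. We use the following facts; see \cite{Hum} for the first two.
\begin{enumerate}
\item[(R1)] The pointwise stabilizer of a subset of $V\otimes\C$ is generated by the reflections it contains. Such subgroups are called parabolic. An element of $W$ that preserves a chamber is trivial.
\item[(R2)] The basic invariants have no common zero in $V\otimes\C$ other than $0$. Hence, if $e^{2\pi i\alpha}$ is an eigenvalue of an element of $W$, then $d_i\alpha\in\Z$ for some $i$. If $W$ is irreducible, then $|\Phi|=Nh$, and a Coxeter element has an eigenvector with eigenvalue $e^{2\pi i/h}$ that is \emph{regular}, that is, orthogonal to no root.
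\item[(R3)] (Kamgarpour \cite[Theorem 2]{Kam}) Let $W$ be irreducible, and let $\zeta$ be an eigenvector of an element of $W$ whose eigenvalue has order $b$. Then at least $bN$ roots are not orthogonal to $\zeta$.
\item[(R4)] (Scott \cite{Scott}) If orthogonal maps $w_1,\dots,w_k$ of $\R^N$ have product $1$ and no common nonzero fixed vector, then $\sum_i\rank(w_i-1)\ge2N$.
\end{enumerate}

\subsection{Buildings and harmonic maps}
Euclidean buildings are understood in the sense of Kleiner and Leeb \cite{KL}. A building of type $W'\subseteq W$ is also a building of type $W$ \cite[\S2.2]{BDM}. For points $o,y$ in the image of a chart $\iota:V\to X$, put
\[
\vec d(o,y)=[\iota^{-1}y-\iota^{-1}o]\in V/W.
\]
This does not depend on the chart. The map $y\mapsto\vec d(o,y)$ is $1$-Lipschitz, because it is the logarithm map to the tangent cone at $o$ followed by the type map.

Harmonic means locally energy minimizing. Harmonic maps are locally Lipschitz \cite{KS}. For a Euclidean domain, the order is
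\[
\Ord^u(x)=\lim_{r\to0}\frac{r\int_{B_r(x)}|\nabla u|^2}{\int_{\partial B_r(x)}d^2(u,u(x))}\ \ge1,
\]
and the same formula is used with geodesic balls in general. A point is \emph{regular} if a neighborhood of it maps into one apartment, and \emph{singular} otherwise. We need two results from \cite{GS,BDM}; see also \cite[\S2]{BD}.
\begin{enumerate}
\item[(H1)] The singular set is closed and has Hausdorff dimension at most $n-2$.
\item[(H2)] If $\alpha\in\Lambda_n(W)$, there is a nonconstant harmonic map $u$ from $B_1\subset\R^n$ to a building of type $W$ such that, for $0\le t\le1$, the point $u(tx)$ lies on the segment from $u(0)$ to $u(x)$, at distance $t^\alpha d(u(0),u(x))$ from $u(0)$.
\end{enumerate}

The following standard criterion will be used for our examples.

\begin{lemma}\label{lem:crit}
Let $u\in W^{1,2}(B_1,X)$ be bounded, and let $K$ be a closed set of zero capacity. Suppose that near each point outside $K$, $u$ is a harmonic function composed with a chart. Then $u$ is harmonic.
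\end{lemma}

\begin{proof}
Projection onto an apartment is $1$-Lipschitz, so $u$ is locally minimizing off $K$. Let $u'$ be the minimizer with the same trace. Then $d^2(u,u')$ is bounded, lies in $W^{1,2}_0$, and is weakly subharmonic off $K$ \cite[\S2.4]{KS}. As $K$ has zero capacity, it is subharmonic in $B_1$, and so it vanishes.
\end{proof}

\subsection{Reduction to eigenfunctions}
\begin{lemma}\label{lem:reduce}
Let $n\in\{2,3\}$ and $\alpha\in\Lambda_n(W)$. There are a nonzero Lipschitz map $\bar f:\Sp^{n-1}\to V/W$ and a compact set $Z\subset\Sp^{n-1}$ such that, near each point outside $Z$, $\bar f$ has a $V$-valued lift $f$ with
\begin{equation}\label{eq:eigen}
\Delta f+\alpha(\alpha+n-2)f=0.
\end{equation}
The set $Z$ is empty if $n=2$, and has Hausdorff dimension zero if $n=3$.
\end{lemma}

\begin{proof}
Take $u$ as in (H2) and put $\bar f(x)=\vec d(u(0),u(x))$. This map is locally Lipschitz and homogeneous of degree $\alpha$, and we extend it to $\R^n$ by homogeneity.

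Near a regular point $x\ne0$, write $u=\iota\circ F$ with $F$ harmonic. For $t<1$ close to $1$, (H2) gives $[F(x)-F(tx)]=(1-t^\alpha)\bar f(x)$. Dividing by $1-t$ and letting $t\to1$, we see that the harmonic function $f=\alpha^{-1}x\cdot\nabla F$ lifts $\bar f$. The vector $t^{-\alpha}f(tx)$ moves continuously in a finite orbit, so $f$ is homogeneous. It therefore gives a solution of \eqref{eq:eigen} near $x/|x|$.

Let $Z$ be the set of directions whose ray in $B_1\setminus\{0\}$ has only singular points. The cone over $Z$ has dimension at most $n-2$ by (H1), which proves the last assertion.
\end{proof}

The lifts are real analytic, so any two of them on a connected open set differ by an element of $W$. Their germs thus form a covering of $\Sp^{n-1}\setminus Z$ of degree at most $|W|$. The map $V\to V/W$ preserves lengths of curves, so the lifts have uniformly bounded gradient.

\section{The orders in dimension two}\label{sec:surf}

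In this section we prove Theorem \ref{thm:main}(1). The use of invariant polynomials in this setting is familiar from \cite{KNPS}. Local models of order $m/3$ in type $A_2$ appear in \cite{LTW}.

\begin{lemma}\label{lem:regular}
Suppose that $W$ has no factor $H_3$ or $H_4$, and let $d\ge2$ be a degree of $W$. Then some irreducible parabolic subgroup $W'$ contains an element with a $W'$-regular eigenvector of eigenvalue $e^{2\pi i/d}$.
\end{lemma}

\begin{proof}
By the table of degrees, $d$ is the Coxeter number of an irreducible parabolic subgroup, and (R2) applies, with these exceptions: $8$ for $F_4$, $9$ for $E_6$, $14$ for $E_7$ and $E_8$, and $20,24$ for $E_8$. By Springer's tables \cite[\S5]{Spr}, there are regular eigenvectors for $8$ in $F_4$, for $9$ in $E_6$, for $14$ in $E_7$, and for $20$ and $24$ in $E_8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $\alpha\in\Lambda_2(W)$. Continue a lift from Lemma \ref{lem:reduce} to the universal cover of $\Sp^1$. It has the form $f(\theta)=\re(e^{i\alpha\theta}\zeta)$ with $0\ne\zeta\in V\otimes\C$, and $f(\theta+2\pi)=wf(\theta)$ for some $w\in W$. Thus $w\zeta=e^{2\pi i\alpha}\zeta$, and (R2) gives the inclusion.

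Conversely, let $\alpha\ge1$ and $d\alpha\in\Z$ for a degree $d$. We may assume $d\ge2$, because $2$ is a degree. Take $W'$ and the eigenvector $\zeta$ from Lemma \ref{lem:regular}, and work in the span $V'$ of the roots of $W'$. A power $w$ of the given element satisfies $w\zeta=e^{2\pi i\alpha}\zeta$. The curve $c(t)=\re(e^{it}\zeta)$ then satisfies $c(t+2\pi\alpha)=wc(t)$. It crosses each wall exactly once in every half-open interval of length $\pi$. After changing the phase of $\zeta$, we may assume that $c(0)$ is on no wall.

Let $C_0,\dots,C_M$ be the chambers visited for $0\le t\le2\pi\alpha$. Join consecutive ones by minimal galleries. The type of the resulting gallery is a word in the simple reflections. Its initial part, over $[0,\pi]$, and its final part, over $[2\pi\alpha-\pi,2\pi\alpha]$, are reduced words for the longest element. They do not overlap, since $\alpha\ge1$.

There is a thick spherical building $\mathcal B$ of type $W'$, because $W'$ is crystallographic or dihedral; see \cite{AB} for this and for the facts on galleries used here. We construct a closed gallery in $\mathcal B$ with the same type and with consecutive chambers distinct. Start at a chamber $D_0$ and follow the initial part, arriving at a chamber opposite $D_0$. In a panel of such a chamber, all chambers but one are opposite $D_0$. By thickness we can therefore follow the middle part while staying opposite $D_0$. Finally, opposite chambers are joined by a gallery of any reduced type for the longest element, so we can follow the final part back to $D_0$.

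Let $D_0,\dots,D_M=D_0$ be the chambers corresponding to $C_0,\dots,C_M$. The Weyl distance from $D_{l-1}$ to $D_l$ equals that from $C_{l-1}$ to $C_l$. For $0\le\theta\le2\pi$ with $c(\alpha\theta)\in\overline{C_l}$, let $u(re^{i\theta})$ be the point of the cone over $D_l$ that has the same image in $V'/W'$ as $r^\alpha c(\alpha\theta)$. Some chart of the cone over $\mathcal B$ takes $C_{l-1},C_l$ to the cones over $D_{l-1},D_l$. Hence $u$ is well defined and Lipschitz on the unit disc, and away from the origin it is locally $\re(z^\alpha\zeta)$ in a chart. By Lemma \ref{lem:crit}, $u$ is harmonic, and Green's formula gives $\Ord^u(0)=\alpha$. The product of the cone with $(V')^\perp$ is a building of type $W$.
\end{proof}

\section{Branched covers of the sphere}\label{sec:branch}

We now turn to dimension three. Throughout, $\pi:\Sigma\to\Sp^2$ is a branched cover of degree $d$ by a compact connected Riemann surface, and $\Sigma$ carries the pullback of the round metric. We write $e_P$ for the ramification index at $P\in\Sigma$.

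\begin{definition}
A nonzero $\psi\in H^1(\Sigma)$ with $\Delta\psi+\lambda\psi=0$ is a {\bf critical eigenfunction} if $|\nabla\psi|$ is bounded. The same term is used for vector-valued functions.
\end{definition}

The name follows the usage for double covers in \cite{CH}.

\begin{lemma}\label{lem:cover}
Let $\alpha\in\Lambda_3(W)$. There are a Galois branched cover $\Sigma$ of degree $d\le|W|$ and a critical eigenfunction $f:\Sigma\to V$ with eigenvalue $\alpha(\alpha+1)$, such that every deck transformation $\gamma\ne1$ satisfies $f\circ\gamma=wf\ne f$ for some $w\in W$.
\end{lemma}

\begin{proof}
Take $\bar f$ and $Z$ from Lemma \ref{lem:reduce}. The set $\Sp^2\setminus Z$ is connected. Let $\Sigma^\circ$ be a component of the covering by germs of lifts, let $d$ be its degree, and let $f$ be the tautological function on it. Any two germs in a fiber differ by some $w\in W$, and multiplication by $w$ is then a deck transformation. So it suffices to show that $\Sigma^\circ$ has nontrivial local monodromy at only finitely many points, and that $f$ extends.

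Let $f_1,\dots,f_d$ be the local branches. Choose a linear functional $\ell$ such that the germs $\psi_j=\ell\circ f_j$ are distinct at one point. By analytic continuation they are distinct everywhere. In a holomorphic coordinate $z$ on a disc in $\Sp^2$ we have $\partial_{\bar z}\partial_z\psi_j=-\kappa\psi_j$ with $\kappa$ smooth. Put
\[
Y_j=\partial_z\psi_j+t\psi_j\in\C[t],\qquad
\mathcal P=\prod_j(s-Y_j)\in\C[s,t],\qquad
\mathcal D=\prod_{i\ne j}(Y_i-Y_j)\in\C[t].
\]
The functions $\mathcal P$ and $\mathcal D$ are single valued and bounded off $Z$. Since the $\psi_j$ are real, $\partial_{\bar z}Y_j=-\kappa\psi_j+t\,\overline{\partial_z\psi_j}$. Hence $|\partial_{\bar z}Y_j|\le C|Y_j|$, and the same holds for $Y_i-Y_j$. Norms of polynomials of bounded degree are multiplicative up to constants, so
\[
|\partial_{\bar z}\mathcal P|\le C,\qquad|\partial_{\bar z}\mathcal D|\le C|\mathcal D|.
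\]

Since $Z$ has zero length, there are cutoffs $\chi$ that vanish near $Z$, tend to $1$ almost everywhere, and satisfy $\int|\nabla\chi|\to0$. Using them, both bounds hold distributionally across $Z$. Thus $\mathcal P$ and $\mathcal D$ extend continuously. By the Carleman similarity principle \cite[Theorem 2.2]{FHS}, $\mathcal D$ is locally a holomorphic vector multiplied by an invertible matrix function. It vanishes on no open set, so its zeros are isolated.

Suppose that $\mathcal D(z_0)\ne0$. As $z\to z_0$, the unordered tuple $\{Y_j(z)\}$ converges, by the continuity of $\mathcal P$ and unique factorization. The entries of the limit are distinct, and so they label the sheets near $z_0$. The covering is therefore trivial near $z_0$, and the same cutoffs show that each $f_j$ extends across $Z$ there as a solution of \eqref{eq:eigen}.

We obtain a covering of the complement of a finite set, which we complete to $\Sigma$. The function $f$ has bounded gradient, so it is a weak solution on all of $\Sigma$.
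\end{proof}

Let $\psi$ be a critical eigenfunction. Near $P$, choose a coordinate $\omega$ with $z=\omega^e$, where $e=e_P$. Then $\Delta_\omega\psi=-\lambda\varrho\psi$ with $\varrho=O(|\omega|^{2e-2})$ real analytic, so $\psi$ is real analytic in $\omega$. The gradient bound excludes Taylor terms of degree $1,\dots,e-1$. Hence
\begin{equation}\label{eq:jet}
\psi=\psi(P)+\re(c\,\omega^e)+O(|\omega|^{e+1}).
\end{equation}
If $\psi(P)=0$, the leading Taylor term is harmonic. Let $\ord_P\psi$ denote the order of vanishing in $\omega$.

The next lemma adapts an argument of Dong \cite{Dong}, who used the function $|\nabla\psi|^2+\lambda\psi^2/2$ to count singular points of nodal sets.

\begin{lemma}\label{lem:mass}
If $\psi$ is a real critical eigenfunction with eigenvalue $\alpha(\alpha+1)$, $\alpha>0$, then
\[
\sum_{P\in\Sigma}(\ord_P\psi-e_P)_+\le d(\alpha^2-1).
\]
\end{lemma}

\begin{proof}
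Put $\beta=\alpha-1$, $s=\alpha\psi$, $p=|\nabla\psi|$ and $q=p^2+s^2$. At an unramified point, choose an orthonormal frame in which $\nabla\psi=(p,0)$. Let $(b_1,b_2)$ be the first row of the traceless part of the Hessian of $\psi$. The equation and Bochner's formula give
\[
\nabla q=p\,(2b_1+\beta s,\,2b_2),\qquad
\Delta q=4(b_1^2+b_2^2)-2\beta p^2-\beta(\beta+2)s^2.
\]
Where $q\ne0$, it follows that
\[
q^2\left(\Delta\log q+\alpha^2-1\right)=(2sb_1-\beta p^2)^2+4s^2b_2^2\ge0.
\]
By the local expansion, $\log q=2(\ord_P\psi-e_P)_+\log|\omega|+O(1)$ near every $P$. Thus, as measures on $\Sigma$,
\[
\Delta\log q\ge-(\alpha^2-1)\,dA+4\pi\sum_P(\ord_P\psi-e_P)_+\delta_P.
\]
The left side has total mass zero, and $\Sigma$ has area $4\pi d$.
\end{proof}

For $f$ as in Lemma \ref{lem:cover} and a root $a$, put $\psi_a=\langle a,f\rangle$. Each $\psi_a$ is zero or a critical eigenfunction.

\begin{proposition}\label{prop:count}
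The cover in Lemma \ref{lem:cover} has at most $|\Phi||W|(\alpha^2-1)$ branch points.
\end{proposition}

\begin{proof}
Let $e=e_P>1$. The rotation $\omega\mapsto e^{2\pi i/e}\omega$ is a deck transformation, and it sends $f$ to some $wf\ne f$. In the expansion \eqref{eq:jet} of $f$, both $f(P)$ and $c$ are fixed by $w$. By (R1), $w$ is a product of reflections in roots orthogonal to both. As $wf\ne f$, one of these roots has $\psi_a\not\equiv0$, and for this root $\ord_P\psi_a>e$. Now sum Lemma \ref{lem:mass} over the nonzero $\psi_a$.
\end{proof}

A more careful count gives the gap.

\begin{proposition}\label{prop:gap}
If $\alpha\in\Lambda_3(W)$ and $\alpha>1$, then $\alpha^2\ge1+2/h$.
\end{proposition}

\begin{proof}
We may assume $\alpha\notin\Z$. Let $W_0$ be the pointwise stabilizer of $f(\Sigma)$, and fix a chamber of $W_0$. If $f\circ\gamma=wf$, then $w$ normalizes $W_0$ and is determined modulo $W_0$. So there is a unique such $w=w_\gamma$ that preserves the chamber, and $\gamma\mapsto w_\gamma$ is a homomorphism. Its image $G$ is generated by elements $w_1,\dots,w_k$ with product $1$. Here $w_i$ comes from the rotation $\omega\mapsto e^{2\pi i/e}\omega$ at a point $P_i$ over the $i$th branch point.

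The component of $f$ in the fixed space $V^G$ descends to $\Sp^2$. It vanishes because $\alpha\notin\Z$. The pointwise stabilizer of $V^G$ is a parabolic subgroup that contains $G$ and has fixed space $V^G$. Choose an irreducible factor $W_1$ of it, with roots $\Phi_1$ spanning $V_1$, such that the $V_1$-component of $f$ is nonzero. Then $G$ preserves $V_1$ and fixes no nonzero vector in it. By (R2), $|\Phi_1|\le h\dim V_1$.

We claim that, with $e=e_{P_i}$ and the sum over those $a\in\Phi_1$ with $\psi_a\not\equiv0$,
\begin{equation}\label{eq:local}
\sum_a(\ord_{P_i}\psi_a-e)_+\ge e\,\rank\big((w_i-1)|_{V_1}\big).
\end{equation}
The restriction $w_i|_{V_1}$ lies in the subgroup of $W_1$ that fixes the coefficients $f(P_i)$ and $c$ in \eqref{eq:jet}. Let $U$ be an irreducible factor of this subgroup in which $w_i$ has a nontrivial component. Let $f_U$ be the projection of $f$ to the span of the roots of $U$.

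If $f_U\equiv0$, then $U\subseteq W_0$ and $w_i$ preserves a chamber of $U$, which contradicts (R1). So $f_U$ has a leading term $\re(\omega^j\zeta)$ with $\zeta\ne0$ and $j>e$, and $w_i\zeta=e^{2\pi\sqrt{-1}\,j/e}\zeta$. If this eigenvalue has order $b$, then $j-e\ge e/b$. By (R3), at least $b\rank U$ roots of $U$ satisfy $\ord_{P_i}\psi_a=j$. They contribute at least $e\rank U$. Summing over $U$ proves \eqref{eq:local}.

The left side of \eqref{eq:local} is the same at all $d/e$ points in the fiber of $P_i$. Lemma \ref{lem:mass} and (R4) now give
\[
2d\dim V_1\le d\sum_i\rank\big((w_i-1)|_{V_1}\big)\le|\Phi_1|\,d(\alpha^2-1)\le h\dim V_1\cdot d(\alpha^2-1).\qedhere
\]
\end{proof}

\section{Discreteness in dimension three}\label{sec:finite}

By Lemma \ref{lem:cover} and Propositions \ref{prop:count} and \ref{prop:gap}, the following theorem, applied to a nonzero coordinate of $f$, completes the proof of Theorem \ref{thm:main}(2).

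\begin{theorem}\label{thm:finite}
Fix $d$ and $k$. The eigenvalues of critical eigenfunctions on covers of $\Sp^2$ of degree $d$ with at most $k$ branch points have no finite accumulation point.
\end{theorem}

We use the structure $\R_{\mathrm{an,exp}}$, generated over the real field by the exponential function and the real analytic functions restricted to compact boxes. It is o-minimal \cite{vdDM}. Consequently, every definable set is a finite disjoint union of definable connected $C^1$ submanifolds, called cells \cite[Chapter 7]{vdD}. A definable $C^1$ function on a cell has finitely many critical values, since it is constant on each cell of its critical set.

Suppose that the theorem fails. Then there are covers $\Sigma_i$ with critical eigenfunctions whose eigenvalues $\lambda_i$ are distinct and converge to some $\lambda_\infty$. Fix $L>\max(1,\lambda_\infty)$. On each base sphere, mark $k$ points that include the branch points. We pass to subsequences freely.

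\subsection{A family containing the sequence}
Identify $\Sp^2$ with $\C\cup\{\infty\}$, with metric $4|d\zeta|^2/(1+|\zeta|^2)^2$. After a rotation, the marked points stay in a bounded subset of $\C$. For $a\in\C$, the map $m_a(\zeta)=(\zeta+a)/(1-\bar a\zeta)$ is a rotation that takes $0$ to $a$.

Consider a rooted tree with $k$ leaves. A parameter $p$ consists of a number $a_c\in\C$ for each vertex $c$ other than the root, and a scale $\varepsilon_v>0$ for each non-leaf vertex $v$, with $\varepsilon_{\rm root}=1$. Define rotations by
\[
R_{\rm root}=\mathrm{id},\qquad R_c=R_v\circ m_{\varepsilon_va_c}\quad\text{if $v$ is the parent of $c$.}
\]
The marked points of $p$ are the points $R_c(0)$, where $c$ is a leaf.

We can choose the tree and parameters $p_i$ that give our marked points, so that:
\begin{itemize}
\item each $a_c$ converges, and siblings have distinct limits;
\item $|a_c|\le1$ unless the parent of $c$ is the root;
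\item $\varepsilon_c/\varepsilon_v\to0$ for each non-leaf child $c$ of $v$.
\end{itemize}
To do this, assign all marked points to the root and proceed as follows. At a vertex $v$, group its points according to their limits in the coordinate $\xi=R_v^{-1}(z)/\varepsilon_v$. Each group is a child $c$, and $a_c$ is the coordinate of one of its members. If the group has more than one member, let $\varepsilon_c$ be the maximum of $|R_c^{-1}(z)|$ over the group. In the new coordinate one member is at $0$ and another has modulus $1$. The group therefore splits at the next step, and the process ends.

Fix a small $r_0>0$. To a non-leaf child $c$ of $v$ we associate the \emph{neck}
\[
R_c\big(\{2\varepsilon_c\le|\zeta|\le r_0\varepsilon_v\}\big).
\]
It is a round annulus. Removing the necks leaves one \emph{piece} for each non-leaf vertex $v$. In the coordinate $\xi$, this piece is the disc $\{|\xi|\le2\}$, or the whole sphere if $v$ is the root, with a hole $M_c(\{|\xi'|<r_0\})$ for each non-leaf child $c$. Here
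\[
M_c(\xi')=\frac{\xi'+a_c}{1-\varepsilon_v^2\bar a_c\xi'}.
\]
The leaves $c$ give marked points $M_c(0)$. The area form is $4\varepsilon_v^2(1+\varepsilon_v^2|\xi|^2)^{-2}dA_\xi$. These formulas are real analytic in $(a_c,\varepsilon_v)$, also at $\varepsilon_v=0$.

Let $M_c^\infty$ be the limit of $M_c$ along our sequence. For small $r_0$, the discs $M_c^\infty(\{|\xi'|\le3r_0\})$ of the children of $v$ are disjoint and bounded, and they lie in $\{|\xi|<2\}$ if $v$ is not the root. Choose cutoffs $\chi_c$ supported in these discs and equal to $1$ on $M_c^\infty(\{|\xi'|\le2r_0\})$. For parameters near the limit, the map
\[
\xi\mapsto\xi+\sum_c\chi_c(\xi)\big(M_c\circ(M_c^\infty)^{-1}(\xi)-\xi\big)
\]
is a diffeomorphism from the limit piece to the piece for $p$. It respects the marked points and the angular coordinates on the boundary. Under it, the coefficients of the Dirichlet integral and of the area form pull back to real analytic functions of $(a_c,\varepsilon_v)$ with values in $L^\infty$.

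On a neck write $\zeta=re^{-t+i\theta}$, where
\[
r=r_0\varepsilon_v,\qquad0\le t\le T=\log\frac{r_0\varepsilon_v}{2\varepsilon_c}.
\]
Rescaling $t$ to $[0,1]$ and using the diffeomorphisms above, we identify all the marked spheres with one fixed marked sphere, continuously in $p$. This sphere has finitely many covers of degree $d$ branched only at marked points. We may assume that all the $\Sigma_i$ correspond to the same one.

We obtain a family $\Sigma_p$ with $\Sigma_{p_i}=\Sigma_i$ for large $i$. Each $\Sigma_p$ is the union of a fixed compact bordered surface $\Sigma'$, the preimage of the limit pieces, and finitely many cylinders $[0,T]\times\R/2\pi\nu\Z$ with $\nu\le d$.

\subsection{The necks}
Let $Q(\varphi)=\int|\nabla\varphi|^2-\lambda\varphi^2$. We will show that the contribution of a cylinder to $Q$ is analytic in $\lambda$, $r$ and the three quantities
\[
\tau=e^{-T/\nu},\qquad\sigma=T\tau,\qquad\eta=1/T,
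\]
regarded as independent variables. Treating logarithmic terms in this way is a known device for domains with small holes \cite{DLM}.

\begin{lemma}\label{lem:neck}
If $r_0$ is small in terms of $L$ and $d$, the following hold for real $\lambda$ with $|\lambda|<L$ and $T>2$ so large that $\tau,\sigma<\frac12$.
\begin{enumerate}
\item $Q$ is coercive on $H^1_0$ of the cylinder.
\item The minimum of $Q$ with given boundary values is a bounded quadratic form $\mathcal N$ on $H^{1/2}$ of the two boundary circles. It is the restriction of a holomorphic family of bounded forms on the polydisc
\[
|\lambda|<L,\qquad|r|<2r_0,\qquad|\tau|,|\sigma|,|\eta|<\tfrac12.
\]
\item At $\tau=\sigma=\eta=0$, with $\lambda$ and $r$ real, $\mathcal N$ is the sum of a nonnegative form and an $L^2$-bounded form.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand in a real orthonormal Fourier basis in $\theta$. The frequencies are $\mu=j/\nu$ with $j\ge0$. On one mode, with $x=r^2e^{-2t}$,
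\[
Q(y)=\int_0^T\Big(y'^2+\mu^2y^2-\frac{4\lambda x}{(1+x)^2}y^2\Big)dt.
\]
The Euler--Lagrange equation has a solution $y_\mu=e^{-\mu t}g(x)$, where $g=\sum g_lx^l$ is given by
\[
g_0=1,\qquad l(l+\mu)g_l=\lambda\sum_{i=1}^l(-1)^i\,i\,g_{l-i}.
\]
By induction, $|g_l|\le L^l$ for all $\mu\ge0$ and all complex $|\lambda|<L$. So for $|x|\le1/(3L)$ we have $|g-1|\le\frac12$, the function $G=xg'/g$ is bounded by $\frac32$, and
\[
g^{-2}=1+\sum_{l\ge1}c_lx^l,\qquad|c_l|\le4(3L)^l.
\]
Choose $r_0$ so that $\sum_{l\ge1}4(12Lr_0^2)^l(1+ld)\le\frac18$.

For real parameters, $y_\mu>0$ and
\[
Q(y)=\int_0^Ty_\mu^2\big((y/y_\mu)'\big)^2dt+\Big[\frac{y_\mu'}{y_\mu}y^2\Big]_0^T.
\]
Thus $Q$ is positive definite on $H^1_0$. It is a compact perturbation of the Dirichlet integral, so (1) follows. Put $x_0=r^2$ and $x_T=r^2\tau^{2\nu}$. The minimum subject to $y(0)=a$ and $y(T)=b$ is
\begin{equation}\label{eq:N}
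\mathcal N_\mu=\frac1J\Big(\frac b{g(x_T)}-\frac{\tau^ja}{g(x_0)}\Big)^2+\big(\mu+2G(x_0)\big)a^2-\big(\mu+2G(x_T)\big)b^2,
\end{equation}
where $J=e^{-2\mu T}\int_0^Te^{2\mu t}g(x)^{-2}dt$.

For $\mu>0$, termwise integration gives
\[
\mu J=\frac{1-\tau^{2j}}2+\sum_{l\ge1}c_lr^{2l}\kappa_l,\qquad
\kappa_l=\begin{cases}\dfrac{\mu(\tau^{2l\nu}-\tau^{2j})}{2(\mu-l)},&l\ne\mu,\\[2mm] l\sigma\tau^{2j-1},&l=\mu.\end{cases}
\]
If $l\ne\mu$, then $|\mu-l|\ge1/\nu$. Hence $|\kappa_l|\le1+l\nu$ on the polydisc, and $|\mu J-\frac12|\le\frac14$ there.

For $\mu=0$ we have $J=T+K$, where $K=\sum_{l\ge1}c_lr^{2l}(1-\tau^{2l\nu})/(2l)$ and $|K|\le\frac18$. Hence $1/J=\eta/(1+\eta K)$.

In both cases the coefficients of \eqref{eq:N} are holomorphic on the polydisc and bounded by $C(1+\mu)$, with $C$ independent of $\mu$. The sum over all modes is therefore a bounded, weakly holomorphic family of forms on $H^{1/2}$, and such a family is holomorphic in norm. This proves (2). At $\tau=\sigma=\eta=0$, formula \eqref{eq:N} becomes $\mu(a^2+b^2)+2G(r^2)a^2$, which proves (3).
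\end{proof}

\subsection{Definability of the spectrum}
Let $\mathbf y=\mathbf y(p,\lambda)$ be the list consisting of $\lambda$, all $a_c$ and $\varepsilon_v$, and $(\tau,\sigma,\eta)$ for each cylinder. It is a definable function of $(p,\lambda)$. The points $\mathbf y(p_i,\lambda_i)$ converge to a point $\mathbf y_\infty$ at which all $\tau,\sigma,\eta$ vanish.

\begin{lemma}\label{lem:definable}
For a sufficiently small compact box $\mathcal K$ centered at $\mathbf y_\infty$, the sets
\[
A_j=\{(p,\lambda):\ \mathbf y(p,\lambda)\in\mathcal K,\ \lambda\text{ is an eigenvalue of }\Sigma_p\text{ of multiplicity }j\},\quad j\ge1,
\]
are definable, and only finitely many are nonempty.
\end{lemma}

\begin{proof}
On the fixed space $H^1(\Sigma')$, let $B_{\mathbf y}$ be the sum of the pulled-back form $Q$ on $\Sigma'$ and the forms $\mathcal N$ of all the cylinders. By Lemma \ref{lem:neck}(2), $B_{\mathbf y}$ is real analytic in $\mathbf y$ near $\mathbf y_\infty$.

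By Lemma \ref{lem:neck}(1), each function in $H^1(\Sigma_p)$ splits $Q$-orthogonally into a function that solves the equation on the cylinders and a function in $H^1_0$ of the cylinders. So the multiplicity of $\lambda$ on $\Sigma_p$ equals $\dim\ker B_{\mathbf y(p,\lambda)}$.

By Lemma \ref{lem:neck}(3) and compactness of the trace map into $L^2$, the form $B_{\mathbf y_\infty}$ is the sum of a coercive form and a compact one. Its kernel $H_0$ is thus finite dimensional. Write $B_{\mathbf y}$ in blocks with respect to $H_0\oplus H_0^\perp$. The block $B_{11}$ on $H_0^\perp$ is invertible near $\mathbf y_\infty$. The finite matrix
\[
B_{00}-B_{01}B_{11}^{-1}B_{10}
\]
is real analytic in $\mathbf y$, and its kernel has the same dimension as that of $B_{\mathbf y}$. Conditions on its rank are definable on $\mathcal K$.
\end{proof}

\subsection{The first variation}
Decompose the sets $A_j$ into finitely many cells. For large $i$, the point $(p_i,\lambda_i)$ lies in one of them. The last step is to show that it is a critical point of the function $\lambda$ on that cell. For double covers, the first variation of eigenvalues is studied in \cite{TW}.

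\begin{lemma}\label{lem:variation}
Let $(p(s),\lambda(s))$ be a $C^1$ curve in $A_j$. If $\Sigma=\Sigma_{p(0)}$ has a critical eigenfunction $\varphi$ with eigenvalue $\lambda(0)$, then $\lambda'(0)=0$.
\end{lemma}

\begin{proof}
Choose a $C^1$ family of smooth diffeomorphisms $\Theta_s$ of $\Sp^2$, with $\Theta_0=\mathrm{id}$, that carries the marked points of $p(0)$ to those of $p(s)$. For small $s$, the surface $\Sigma_{p(s)}$ is $\Sigma$ with the metric $\mathsf g_s=(\Theta_s\circ\pi)^*\mathsf g_{\Sp^2}$. The corresponding Dirichlet forms $D_s$ and $L^2$ forms $I_s$ on $H^1(\Sigma)$ are $C^1$ in $s$ in operator norm.

Along a sequence $s\to0$, orthonormal bases of the $\lambda(s)$-eigenspaces converge weakly in $H^1$ and strongly in $L^2$. The limit is an orthonormal $j$-tuple of $\lambda(0)$-eigenfunctions, and hence a basis. So there are $\lambda(s)$-eigenfunctions $\varphi_s$ that converge weakly to $\varphi$. We have
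\[
(D_s-\lambda(s)I_s)(\varphi_s,\varphi)=0=(D_0-\lambda(0)I_0)(\varphi_s,\varphi).
\]
Subtracting, dividing by $s$ and passing to the limit gives
\[
\lambda'(0)\int\varphi^2=(\dot D-\lambda(0)\dot I)(\varphi,\varphi)=-\int\langle S,\dot{\mathsf g}\rangle,
\]
where
\[
S=d\varphi\otimes d\varphi-\tfrac12\big(|\nabla\varphi|^2-\lambda(0)\varphi^2\big)\mathsf g_0.
\]
Here $\dot{\mathsf g}$ is the Lie derivative of $\mathsf g_0$ along the lift of a smooth vector field on $\Sp^2$. The tensor $S$ is divergence free away from the ramification points, and it is bounded because $\varphi$ is critical. Integrating by parts outside discs of radius $\epsilon$ about these points leaves boundary terms of size $O(\epsilon)$. The integral therefore vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Lemma \ref{lem:variation}, for all large $i$ the number $\lambda_i$ is a critical value of the definable function $\lambda$ on one of finitely many cells. There are only finitely many such values. This contradicts the assumption that the $\lambda_i$ are distinct.
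\end{proof}

\section{Accumulation in high dimensions}\label{sec:high}

In this section we prove Theorem \ref{thm:main}(3). The product of a tripod with $\R^{N-1}$ is a building of type $W$, so it suffices to construct maps to a tripod.

Let $m\ge2$ and $n=3m$. Write $x=(x_1,x_2,x_3)\in(\R^m)^3$, and put
\[
\Omega_i=\{x:\ |x_i|>|x_j|\text{ for }j\ne i\}.
\]
The domain $\Omega_1\cap\Sp^{n-1}$ is connected. Write its first Dirichlet eigenvalue as $\lambda_m=\alpha_m(\alpha_m+n-2)$ with $\alpha_m>0$. Extend the positive first eigenfunction to a harmonic function $u_1$ on $\Omega_1$, homogeneous of degree $\alpha_m$. It is invariant under $O(m)^3$ and under the exchange of $x_2$ and $x_3$. Define $u_2$ and $u_3$ by permuting the variables. Let $u$ send $x\in\Omega_i$ to the point at distance $u_i(x)$ along the $i$th leg of the tripod, and send all other points to the vertex.

\begin{lemma}
The map $u$ is harmonic, and $\Ord^u(0)=\alpha_m$.
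\end{lemma}

\begin{proof}
Suppose that $|x_1|=|x_2|>|x_3|$, and choose $R\in O(m)$ with $Rx_1=x_2$. The isometry $(y_1,y_2,y_3)\mapsto(R^{-1}y_2,Ry_1,y_3)$ fixes $x$ and exchanges $u_1$ and $u_2$. Their inward normal derivatives therefore agree on the smooth interface. So $u_1-u_2$, with each function extended by zero, is harmonic across it. The other interfaces are treated in the same way. The remaining set $\{|x_1|=|x_2|=|x_3|\}$ is a cone over a smooth submanifold of codimension two, and has zero capacity. Lemma \ref{lem:crit} applies, and Green's formula on each $\Omega_i$ gives the order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Put
\[
\zeta=|x_1|^2+e^{2\pi i/3}|x_2|^2+e^{4\pi i/3}|x_3|^2=\rho e^{i\phi}.
\]
Then $\Omega_1=\{\rho>0,\ |\phi|<\pi/3\}$. With the complex bilinear inner product,
\[
\Delta\zeta=0,\qquad\nabla\zeta\cdot\nabla\zeta=4\bar\zeta,\qquad\nabla\zeta\cdot\nabla\bar\zeta=4|x|^2.
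\]
For $0\le s\le\frac12$, let
\[
G_s=\re\big(\zeta^{3/2-s}\bar\zeta^{-s}\big)=\rho^{3/2-2s}\cos(3\phi/2).
\]
This function is positive on $\Omega_1$ and homogeneous of degree $3-4s$. Using the identity $\cos(9\phi/2)=(2\cos3\phi-1)\cos(3\phi/2)$, we compute
\[
\frac{\Delta G_s}{G_s}=\frac{(3-2s)(1-2s)+4s(s+1)(2\cos3\phi-1)}{\rho}-\frac{4s(3-2s)|x|^2}{\rho^2}.
\]

For $s=0$ this gives $-\Delta_{\Sp^{n-1}}G_0=(3(n+1)-3/\rho)G_0$. The function $G_0$ is Lipschitz, vanishes on the boundary and has bounded Laplacian. Its Rayleigh quotient is thus less than $3(n+1)$, and so $\alpha_m<3$.

For $s>0$, on the unit sphere we have $\Delta G_s/G_s\le6/\rho-8s/\rho^2\le9/(8s)$. Hence
\[
-\Delta_{\Sp^{n-1}}G_s\ge\Big((3-4s)(n+1-4s)-\frac9{8s}\Big)G_s.
\]
A positive supersolution bounds the first Dirichlet eigenvalue from below (Barta's inequality), so
\[
\alpha_m(\alpha_m+n-2)\ge(3-4s)(n+1-4s)-\frac9{8s}.
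\]
Divide by $n$, let $m\to\infty$, and then let $s\to0$. This gives $\liminf\alpha_m\ge3$.
\end{proof}

\section{Remarks}\label{sec:rem}

Theorem \ref{thm:main}(2) applies to all trees at once. The frequencies of homogeneous minimizers of the optimal partition problem in $\R^3$ therefore form a discrete set, even when the number of phases is allowed to vary. The critical $\Z/2$ eigenvalues on $\Sp^2$ also form a discrete set. Indeed, an odd critical eigenfunction on a double cover vanishes to order at least $3$ at each ramification point. Lemma \ref{lem:mass} bounds the number of these points by $2(\alpha^2-1)$, and Theorem \ref{thm:finite} applies.

In \cite[\S5]{BD} it is conjectured that the orders for trees are exactly those $\alpha$ for which the sphere can be divided into domains that share the corresponding Dirichlet eigenvalue. A matching condition along the interfaces must be added to this. To see why, consider the curve on $\Sp^2$ with latitude $t\sin3\theta$ at longitude $\theta$. It bounds two congruent domains. Their first eigenvalue is continuous in $t$, equals $2$ at $t=0$, and exceeds $2$ for small $t\ne0$ by the Faber--Krahn inequality. A whole interval of values of $\alpha$ arises in this way.

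Our proof of discreteness uses the fact that branched covers of $\Sp^2$ depend on finitely many parameters. For $n\ge4$ the branch locus on $\Sp^{n-1}$ has positive dimension, and we have no replacement for Lemma \ref{lem:definable}. The gap in Proposition \ref{prop:gap} also falls slightly short of the value $1+1/h$ from dimension two, which is optimal for trees in all dimensions by \cite{ST}. We leave both points open.

\begin{question}
Is $\Lambda_n(W)$ discrete for each fixed $n\ge4$? Is every element of $\Lambda_n(W)\setminus\{1\}$ at least $1+1/h$ when $n\ge3$?
\end{question}

\begin{thebibliography}{99}
\bibitem{AB} P. Abramenko and K. S. Brown, \emph{Buildings: Theory and Applications}, Springer, 2008.
\bibitem{BD} C. Breiner and B. K. Dees, \emph{On the possible orders of harmonic maps into Euclidean buildings}, arXiv:2604.16608.
\bibitem{BDM} C. Breiner, B. K. Dees and C. Mese, \emph{Harmonic maps into Euclidean buildings and non-Archimedean superrigidity}, arXiv:2408.02783.
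\bibitem{CH} J. Chen and S. He, \emph{On the existence and rigidity of critical $\Z_2$ eigenvalues}, arXiv:2404.05387.
\bibitem{DLM} M. Dalla Riva, M. Lanza de Cristoforis and P. Musolino, \emph{Singularly Perturbed Boundary Value Problems: A Functional Analytic Approach}, Springer, 2021.
\bibitem{DSS} D. De Silva, O. Savin and H. Shahgholian, \emph{Regularity of $T$-junctions in the optimal partition problem}, arXiv:2612.13914.
\bibitem{Dong} R.-T. Dong, \emph{Nodal sets of eigenfunctions on Riemann surfaces}, J. Differential Geom. 36 (1992), 493--506.
\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.
\bibitem{vdDM} L. van den Dries and C. Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. 85 (1994), 19--56.
\bibitem{FHS} A. Floer, H. Hofer and D. Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. 80 (1995), 251--292.
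\bibitem{GS} M. Gromov and R. Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. IH\'ES 76 (1992), 165--246.
\bibitem{HHS} A. Haydys, S. He and W. A. Salm, \emph{Deformation rigidity for $\Z/2$ eigensections}, arXiv:2604.17044.
\bibitem{Hum} J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.
\bibitem{Kam} M. Kamgarpour, \emph{Stabilisers of eigenvectors of finite reflection groups}, arXiv:1512.01591.
\bibitem{KNPS} L. Katzarkov, A. Noll, P. Pandit and C. Simpson, \emph{Harmonic maps to buildings and singular perturbation theory}, arXiv:1311.7101.
\bibitem{KL} B. Kleiner and B. Leeb, \emph{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ. Math. IH\'ES 86 (1997), 115--197.
\bibitem{KS} N. Korevaar and R. Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. 1 (1993), 561--659.
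\bibitem{LTW} J. Loftin, A. Tamburelli and M. Wolf, \emph{Limits of cubic differentials and buildings}, arXiv:2208.07532.
\bibitem{OV} R. Ognibene and B. Velichkov, \emph{A survey on the optimal partition problem}, arXiv:2510.08241.
\bibitem{Scott} L. L. Scott, \emph{Matrices and cohomology}, Ann. of Math. 105 (1977), 473--492.
\bibitem{ST} N. Soave and S. Terracini, \emph{Liouville theorems and $1$-dimensional symmetry for solutions of an elliptic system modelling phase separation}, Adv. Math. 279 (2015), 29--66.
\bibitem{Spr} T. A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. 25 (1974), 159--198.
\bibitem{Sun} X. Sun, \emph{Regularity of harmonic maps to trees}, Amer. J. Math. 125 (2003), 737--771.
\bibitem{TW} C. H. Taubes and Y. Wu, \emph{Topological aspects of $\Z/2\Z$ eigenfunctions for the Laplacian on $S^2$}, arXiv:2108.05017.
\end{thebibliography}

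\end{document}
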